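\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ex}[thm]{Example}
\newtheorem{Cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title[Ricci Curvature and the First Eigenvalue of Submanifolds]{Ricci Curvature and the First Eigenvalue of Convex Boundaries and Distance Preserving Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the optimal lower bound for the first eigenvalue of a convex boundary $\Sigma$ of a compact manifold $M^n$ with $\Ric\ge n-1$. Reilly's formula gives $(n-1)/2$, and the value $n-1$ conjectured by X. Wang is known to be too large. We construct totally geodesic boundaries which show that the optimal constant is at most $(3n-2)/4$. We prove that it equals $(3n-2)/4$ among boundaries whose minimizing geodesics are stable in $M$. For arbitrary convex boundaries the matching lower bound remains open. In any codimension $k$ we show that a distance preserving submanifold $\Sigma^m$ satisfies $\lambda_1(\Sigma)\ge \max\{m-k(m-1)/4,0\}$, and that this is optimal for all $m\ge2$ and $k\ge1$.
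\end{abstract}

\maketitle

\section{Introduction}\label{sect-Intro}

If $M^n$ is a closed manifold with $\Ric\ge n-1$, then Lichnerowicz's theorem says that the first nonzero eigenvalue of its Laplacian is at least $n$, the value on the unit sphere. A lower Ricci bound does not pass to submanifolds, even totally geodesic ones. In this paper we ask how much of the spectral gap does pass to them, and in particular to a convex boundary.

For a convex boundary $\Sigma$ this problem was raised by Wang \cite[Proposition 7 and Remark 2]{W}. Using Reilly's formula \cite{R} as in the work of Choi and Wang \cite{CW} on minimal hypersurfaces, he showed that $\lambda_1(\Sigma)\ge (n-1)/2$. By analogy with Yau's conjecture he proposed $n-1$ as the best lower bound. For $n=2$ this is Toponogov's theorem that the boundary has length at most $2\pi$ (see Hang and Wang \cite{HW}). For $n\ge3$, Zhu \cite{Z} showed that the bound $n-1$ fails when convexity is replaced by minimality, and Li and Zhao \cite{LZ} recently disproved Wang's conjecture itself using conformal deformations of the hemisphere. This leaves the problem of finding the best constant.

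We write $\nu$, $\Pi$ and $H$ for the outward unit normal, second fundamental form and mean curvature of a boundary, with $\Pi>0$ on a Euclidean ball. Sectional curvatures of $M$ are denoted by $\sec$, and $\lambda_1(\Sigma)$ is the first nonzero eigenvalue of the Laplacian of the induced metric. We will work with the following classes.

\begin{Def}\label{Classes}
A closed, connected, embedded submanifold $\Sigma\subset M$ is called distance preserving if $d_\Sigma=d_M$ on $\Sigma\times\Sigma$.

Let $\mathcal{C}_n$ be the class of compact, connected $n$-manifolds with $\Ric\ge n-1$ and nonempty boundary $\Sigma$ satisfying $\Pi\ge0$. Such a boundary is connected \cite[Section 3]{W}. For $M\in\mathcal{C}_n$ let $\kappa(M)$ be the least $\kappa\ge0$ such that
\begin{align}\label{Stability}
\int_I \sec(\gamma',\nu)\,\chi^2\,dt\le\int_I (\chi'^2+\kappa\chi^2)\,dt
\end{align}
for every unit speed minimizing geodesic $\gamma:I\to\Sigma$ of $\Sigma$, with $I$ an open interval, and every $\chi\in C_c^\infty(I)$.
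\end{Def}

When $\Pi=0$, the condition $\kappa(M)=0$ says that the minimizing geodesics of $\Sigma$ are stable geodesics of $M$.

Our first result gives the sharp form of Lichnerowicz's estimate for distance preserving submanifolds.

\begin{thm}\label{MainSub}
Let $m\ge2$, $k\ge1$ and $n=m+k$, and set
\begin{align}
\lambda_{m,k}=\max\left\{m-\frac{k(m-1)}{4},\,0\right\}.
\end{align}
\begin{enumerate}
\item If $M^n$ is closed, $\Ric\ge n-1$ and $\Sigma^m\subset M$ is distance preserving, then $\lambda_1(\Sigma)\ge\lambda_{m,k}$.
\item For every $\lambda>\lambda_{m,k}$ there is a smooth $O(k)\times O(m)$-invariant metric on $S^n$ with $\Ric>n-1$ such that the fixed point set $\Sigma\cong S^m$ of $O(k)$ is distance preserving and $\lambda_1(\Sigma)<\lambda$.
\end{enumerate}
\end{thm}

\begin{rmrk}
For $k=0$ the formula gives Lichnerowicz's constant, and each normal direction costs exactly $(m-1)/4$. A uniform gap survives if and only if $k<4m/(m-1)$. This holds in every dimension when $k\le4$.
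\end{rmrk}

We now state our result on Wang's problem.

\begin{thm}\label{MainBdry}
Let $n\ge3$.
\begin{enumerate}
\item Every $M\in\mathcal{C}_n$ satisfies
\begin{align}\label{BdryBound}
\lambda_1(\partial M)\ge\frac{3n-2}{4}\left(1-\frac{\kappa(M)}{n-1}\right).
\end{align}
If $\partial M$ is distance preserving, then $\kappa(M)=0$.
\item For every $\lambda>(3n-2)/4$ there is a smooth metric on the closed $n$-ball with $\Ric>n-1$ whose boundary is totally geodesic, is distance preserving, and has $\lambda_1<\lambda$. There is also a metric with $\Ric>n-1$, $\Pi>0$ and $\lambda_1<\lambda$.
\end{enumerate}
In particular,
\begin{align}\label{SharpInf}
\inf\{\lambda_1(\partial M): M\in\mathcal{C}_n,\ \kappa(M)=0\}=\frac{3n-2}{4}.
\end{align}
\end{thm}

\begin{rmrk}\label{WhatIsOpen}
Theorem \ref{MainBdry} falls short of determining the best constant over all of $\mathcal{C}_n$. Together with Wang's estimate it gives
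\begin{align}
\frac{n-1}{2}\le\inf_{M\in\mathcal{C}_n}\lambda_1(\partial M)\le\frac{3n-2}{4}=(n-1)-\frac{n-2}{4}.
\end{align}
One should compare the upper bound with the examples of Li and Zhao \cite{LZ}. Ours collapse to an interval, and they show that asymptotically at least a quarter of the conjectured value is lost. By \eqref{BdryBound}, any example which goes below $(3n-2)/4$ must have $\kappa(M)>0$.
\end{rmrk}

Wang \cite[Conjecture 3]{W} also conjectured that $|\partial M|\le|S^{n-1}|$ on $\mathcal{C}_n$, and for $n=3$ he proved $|\partial M|\le8\pi$. His argument combined with \eqref{BdryBound} gives the following.

\begin{Cor}\label{AreaCor}
If $M\in\mathcal{C}_3$ is orientable and $\kappa(M)=0$, then $|\partial M|\le\frac{8}{7}\cdot4\pi$.
\end{Cor}

In Section \ref{sect-Background}, we recall the needle decomposition and the curvature formulas we need, and we fix a smooth version of the minimum of two functions.

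In Section \ref{sect-Estimates}, we turn a second variation inequality along geodesics into a spectral gap.

In Section \ref{sect-Construction}, we build metrics on spheres modeled on the equality case of that estimate.

In Section \ref{sect-Proofs}, we deduce the main theorems. Section \ref{sect-Examples} contains examples and the remaining open question.

\section{Background on Needles, Warped Products and Smoothing}\label{sect-Background}

\subsection{Needle Decomposition}

Reducing a Poincar\'e inequality to one dimension goes back to Payne and Weinberger \cite{PW}. We use Klartag's Riemannian version. The statement below is the localization theorem \cite[Theorem 1.2]{K}, together with the description of the densities by Jacobi fields from which it is derived in \cite[Chapter 3]{K}.

\begin{thm}[Klartag \cite{K}]\label{Needles}
Let $\Sigma^m$, $m\ge2$, be a closed, connected Riemannian manifold and let $u$ be a smooth function with $\int_\Sigma u=0$. Then there are a set $Z$ on which $u=0$ almost everywhere, a measure space $(\mathcal{A},d\alpha)$, and unit speed minimizing geodesics $\gamma_\alpha:I_\alpha\to\Sigma$ on open intervals such that
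\begin{align}
\int_{\Sigma\setminus Z}\zeta=\int_{\mathcal{A}}\int_{I_\alpha}\zeta(\gamma_\alpha(t))\,h_\alpha(t)\,dt\,d\alpha\qquad\text{for all }\zeta\in L^1(\Sigma).
\end{align}
For almost every $\alpha$ the function $h_\alpha$ is smooth, positive and integrable, and $\int_{I_\alpha}(u\circ\gamma_\alpha)h_\alpha\,dt=0$. Moreover, $h_\alpha$ is a constant multiple of $|J_1\wedge\dots\wedge J_{m-1}|$, where the $J_i$ are normal Jacobi fields along $\gamma_\alpha$ with $\langle J_i',J_j\rangle=\langle J_i,J_j'\rangle$.
\end{thm}

The operator $S$ defined by $SJ_i=J_i'$ is symmetric, solves the Riccati equation and has trace $P'$, where $P=\log h_\alpha$. Since $|S|^2\ge(\operatorname{tr}S)^2/(m-1)$, we have
\begin{align}\label{Riccati}
\Ric_\Sigma(\gamma_\alpha',\gamma_\alpha')\le-P''-\frac{P'^2}{m-1}.
\end{align}

\subsection{Curvature of Warped Products}

Let $g_{S^p}$ be the unit round metric and let $R>0$ be a function on $(B,g_B)$. The Ricci tensor of $g_B+R^2g_{S^p}$ has no mixed terms. On horizontal vectors and on unit vertical vectors it equals, respectively,
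\begin{align}\label{WarpedRicci}
\Ric_B-p\frac{\nabla^2R}{R}\qquad\text{and}\qquad-\frac{\Delta R}{R}+(p-1)\frac{1-|\nabla R|^2}{R^2}.
\end{align}
See \cite[Chapter 9]{Be}. Given $p\ge1$ and $K>0$, we call a positive function $R$ \emph{admissible} at a point of $B$ if at that point
\begin{align}\label{Admissible}
\Ric_B-p\frac{\nabla^2R}{R}\ge Kg_B,\qquad-\frac{\Delta R}{R}\ge K,\qquad|\nabla R|\le1.
\end{align}
By \eqref{WarpedRicci}, the warped product has $\Ric\ge K$ over such a point.

Our base will have the form $g_B=N^2dx^2+F(x)^2\sigma$, where $\sigma$ is the unit round metric on $S^k$ and $N$ depends on all variables. Let $\partial_i$ be a $\sigma$-orthonormal frame and put $e_0=N^{-1}\partial_x$, $e_i=F^{-1}\partial_i$. The level sets of $x$ are umbilic with principal curvature $F'/(NF)$, so the Gauss, Codazzi and Riccati equations give
\begin{equation}\label{BaseRicci}
\begin{aligned}
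\Ric_{00}&=-\frac{k}{NF}\Big(\frac{F'}{N}\Big)_x-\frac{\Delta_\sigma N}{NF^2},\qquad
\Ric_{0i}=(k-1)\frac{F'\partial_iN}{N^2F^2},\\
\Ric_{ij}&=\left[(k-1)\frac{1-F'^2/N^2}{F^2}-\frac{1}{NF}\Big(\frac{F'}{N}\Big)_x\right]\delta_{ij}-\frac{(\nabla_\sigma^2N)_{ij}}{NF^2}.
\end{aligned}
\end{equation}
In the same frame the Hessian of a function $u$ is
\begin{equation}\label{BaseHessian}
\begin{aligned}
(\nabla^2u)_{00}&=\frac1N\Big(\frac{u_x}{N}\Big)_x+\frac{\langle\nabla_\sigma N,\nabla_\sigma u\rangle}{NF^2},\\
(\nabla^2u)_{0i}&=\frac{1}{NF}\Big(\partial_iu_x-\frac{\partial_iN}{N}u_x-\frac{F'}{F}\partial_iu\Big),\\
(\nabla^2u)_{ij}&=\frac{(\nabla_\sigma^2u)_{ij}}{F^2}+\frac{F'u_x}{N^2F}\delta_{ij}.
\end{aligned}
\end{equation}

\subsection{A Smooth Minimum}

Rounding a concave corner is a standard way to preserve a lower curvature bound, and we will use it in the following form. Fix a smooth concave function $\psi$ on $(0,\infty)$ with $\psi(r)=r$ for $r\le1/2$ and $\psi(r)=1$ for $r\ge2$. Define $\Psi(y,v)=v\psi(y/v)$ for $y,v>0$. Then $\Psi$ is concave, homogeneous of degree one and nondecreasing in each variable. Also $\Psi\le\min\{y,v\}$, with equality unless $1/2<y/v<2$.

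\begin{lem}\label{SmoothMin}
Let $y,v$ be positive smooth functions on a Riemannian manifold and let $R=\Psi(y,v)$. There is a function $\vartheta$ with values in $[0,1]$, equal to $0$ where $y\ge2v$ and to $1$ where $v\ge2y$, such that
\begin{align}\label{MinHessian}
\frac{\nabla^2R}{R}\le\vartheta\frac{\nabla^2y}{y}+(1-\vartheta)\frac{\nabla^2v}{v}.
\end{align}
If $y$ is admissible on $\{y\le2v\}$ and $v$ is admissible on $\{v\le2y\}$, then $R$ is admissible everywhere.
\end{lem}

\begin{proof}
Concavity gives $\nabla^2R\le\Psi_y\nabla^2y+\Psi_v\nabla^2v$, and homogeneity gives $y\Psi_y+v\Psi_v=\Psi$. So \eqref{MinHessian} holds with $\vartheta=y\Psi_y/\Psi$, and the first two conditions in \eqref{Admissible} pass to $R$.

With $r=y/v$ we have $\Psi_y+\Psi_v=\psi+(1-r)\psi'$. This equals $1$ for small and for large $r$, and its derivative $(1-r)\psi''$ is nonpositive for $r<1$ and nonnegative for $r>1$. Hence $\Psi_y+\Psi_v\le1$, which gives the third condition.
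\end{proof}

\section{Estimates Along Minimizing Geodesics}\label{sect-Estimates}

From now on $p=m-1\ge1$. In this section $k\ge0$ may be any real number with $kp<4m$, and we set
\begin{align}
c=\frac{4(p+k)}{4m-kp}.
\end{align}

\subsection{The One Dimensional Inequality}

Completing a square in a second variation inequality is familiar from diameter estimates for stable minimal hypersurfaces, as in Shen and Ye \cite{SY}. Here we arrange for the square which remains to be that of a weighted divergence.

\begin{lem}\label{OneDim}
Let $h=e^P$ be smooth and integrable on a bounded open interval $I$, and let $K>0$. Assume that
\begin{align}\label{OneDimHyp}
K\int_I\chi^2\,dt\le\int_I \Big[k\chi'^2-\Big(P''+\frac{P'^2}{p}\Big)\chi^2\Big]dt\qquad\text{for all }\chi\in C_c^\infty(I).
\end{align}
Then every Lipschitz function $u$ with $\int_Iuh\,dt=0$ satisfies
\begin{align}
\int_Iu'^2h\,dt\ge\frac Kc\int_Iu^2h\,dt.
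\end{align}
\end{lem}

\begin{proof}
The constant $c$ satisfies $(c-2)^2=(c-k)(c+4/p)$. Hence for all real $X,Y$,
\begin{align}\label{Square}
c(X+Y)^2-\Big(kX^2+4XY-\frac4pY^2\Big)=\Big(c+\frac4p\Big)\Big(Y+\frac{c-2}{c+4/p}X\Big)^2\ge0.
\end{align}
We integrate the term $P''\chi^2$ in \eqref{OneDimHyp} by parts and use \eqref{Square} with $X=\chi'$ and $Y=P'\chi/2$. This gives
\begin{align}\label{DivergenceForm}
K\int_I\chi^2\,dt\le c\int_I\Big(\chi'+\frac{P'}{2}\chi\Big)^2dt.
\end{align}

Let $\zeta\in C_c^\infty(I)$ satisfy $\int_I\zeta h\,dt=0$, and let $W$ be the compactly supported primitive of $\zeta h$. For $\chi=Wh^{-1/2}$ we have $\chi'+P'\chi/2=\zeta h^{1/2}$, so \eqref{DivergenceForm} reads $K\int_I W^2/h\le c\int_I\zeta^2h$. Therefore
\begin{align}
\Big(\int_Iu\zeta h\,dt\Big)^2=\Big(\int_Iu'W\,dt\Big)^2\le\frac cK\int_Iu'^2h\,dt\int_I\zeta^2h\,dt.
\end{align}
Such $\zeta$ are dense among the functions of mean zero in $L^2(h\,dt)$, so we may let $\zeta\to u$.
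\end{proof}

\subsection{Obtaining a Spectral Gap}

\begin{prop}\label{Gap}
Let $\Sigma^m$ be closed and connected, and let $K>0$. Assume that
\begin{align}\label{GapHyp}
K\int_I\chi^2\,dt\le\int_I \big[k\chi'^2+\Ric_\Sigma(\gamma',\gamma')\chi^2\big]\,dt
\end{align}
for every unit speed minimizing geodesic $\gamma:I\to\Sigma$ and every $\chi\in C_c^\infty(I)$. Then
\begin{align}
\lambda_1(\Sigma)\ge\frac Kc=\frac{K}{m+k-1}\Big(m-\frac{k(m-1)}{4}\Big).
\end{align}
\end{prop}

\begin{proof}
Apply Theorem \ref{Needles} to a first eigenfunction $u$. By \eqref{Riccati} and \eqref{GapHyp}, Lemma \ref{OneDim} applies on almost every needle. Since $u=0$ almost everywhere on $Z$, we find
\begin{align}
\frac Kc\int_\Sigma u^2&=\frac Kc\int_{\mathcal{A}}\int_{I_\alpha}(u\circ\gamma_\alpha)^2h_\alpha\,dt\,d\alpha\\
&\le\int_{\mathcal{A}}\int_{I_\alpha}|(u\circ\gamma_\alpha)'|^2h_\alpha\,dt\,d\alpha\le\int_\Sigma|\nabla u|^2.
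\end{align}
\end{proof}

\section{Construction of Collapsing Spheres}\label{sect-Construction}

In this section $k\ge1$ is any integer and $n-1=p+k$. The goal is the following statement.

\begin{prop}\label{Construction}
For every $0<K<n-1$ and $\lambda>\lambda_{m,k}$ there is a smooth $O(k)\times O(m)$-invariant metric on $S^n$ with $\Ric\ge K$ for which the fixed point set $\Sigma$ of $O(k)$ is distance preserving and $\lambda_1(\Sigma)<\lambda$.
\end{prop}

The metric will be thin over an interval. The $p$ thin directions tangent to $\Sigma$ scale with one profile $\varphi$, and the $k$ normal directions scale with another profile $f$. Small spherical fibers are used in a similar way by Lott \cite{L} to realize weighted Ricci bounds. The work here is to close up the fibers while keeping the two profiles independent, including when $k=1$.

\subsection{The Model Profiles}

Define
\begin{align}
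a=\frac{4-2k}{4+kp},\qquad b=1+\frac{pa}{2}=\frac{4+2p}{4+kp},\qquad\omega^2=\frac{4+kp}{4},
\end{align}
and for $|x|<\pi/(2\omega)$ let $\varphi=\cos^a(\omega x)$ and $f_0=\cos^b(\omega x)$.

\begin{lem}\label{Model}
We have $-kf_0''/f_0-p\varphi''/\varphi=n-1$. Moreover,
\begin{align}
Q(L):=\frac{\int_{-L}^L\omega^2\cos^2(\omega x)\varphi^p\,dx}{\int_{-L}^L\sin^2(\omega x)\varphi^p\,dx}\longrightarrow\lambda_{m,k}\qquad\text{as }L\nearrow\frac{\pi}{2\omega}.
\end{align}
\end{lem}

\begin{proof}
We compute $-\varphi''/\varphi=\omega^2\big(a+a(1-a)\tan^2\omega x\big)$, and likewise for $f_0$. Since $1-a=kb/2$ and $b-1=pa/2$, we have $pa(1-a)+kb(1-b)=0$. Also $\omega^2(pa+kb)=p+k$, which proves the first claim.

Next, $\omega^2(1+pa)=m-kp/4$. If this is positive, then integration by parts over $(-\pi/2,\pi/2)$ gives $\int\cos^{pa+2}=(1+pa)\int\sin^2\cos^{pa}$, and so $Q(L)\to m-kp/4$. Otherwise $pa\le-1$ and the denominator of $Q(L)$ diverges, while the numerator stays bounded because $pa+2=2b>0$.
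\end{proof}

Fix $L<\pi/(2\omega)$ with $Q(L)<\lambda$. Then $\varphi$ and $f_0$ are smooth and positive on $[-L,L]$. We now bring $f_0$ down to zero at the endpoints. Choose $\Omega>1$ with $k\Omega^2-p\varphi''/\varphi\ge n-1$ on $[-L,L]$. Let $\tau=\min\{L/2,\pi/(2\Omega)\}$ and choose $A$ with $A\sin(\Omega\tau)>2$. Set $f=f_0$ for $|x|\le L-\tau$ and
\begin{align}
f=\Psi\big(f_0,\,A\sin\Omega(L-|x|)\big)\qquad\text{for }L-\tau\le|x|<L.
\end{align}
Then $f$ is smooth, even and positive on $(-L,L)$, and there is $L_1\in(L-\tau,L)$ such that $f=A\sin\Omega(L-|x|)$ for $|x|\ge L_1$. In particular $f'$ and $f''/f$ are bounded. By \eqref{MinHessian},
\begin{align}\label{ProfileIneq}
-k\frac{f''}{f}-p\frac{\varphi''}{\varphi}\ge n-1\qquad\text{on }(-L,L).
\end{align}

\subsection{Definition of the Metric}

We write points of $S^{n-1}\subset\R^k\times\R^m$ as $(\xi,z\theta)$, where $\theta\in S^p$ and $(\xi,z)$ lies in the hemisphere $\{z\ge0\}$ of $(S^k,\sigma)$. Then $g_{S^{n-1}}=\sigma+z^2g_{S^p}$, $|\nabla_\sigma z|^2=1-z^2$ and $\nabla^2_\sigma z=-z\sigma$.

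The spheres $S^p$ will close up along $\{z=0\}$, and there the profile $\varphi$ no longer contributes curvature. The next lemma lets us move curvature into that region at a small cost elsewhere.

\begin{lem}\label{Lapse}
For any $\Lambda,\eta>0$ there are $s>0$ and a smooth even function $q(z)$ on $[-1,1]$, vanishing near $z=\pm1$ and nondecreasing on $[0,1]$, such that $\Delta_\sigma q=\Lambda$ for $|z|\le s$ and $\Delta_\sigma q\ge-\eta$ everywhere.
\end{lem}

\begin{proof}
Let $\beta_0,\beta_1$ be smooth even functions with values in $[0,1]$. We take $\beta_0=1$ on $[-1,1]$ with support in $[-2,2]$, and $\beta_1\not\equiv0$ with support in $\{1/2\le|z|\le3/4\}$. For $s<1/4$ define $q$ by $q(1)=0$ and
\begin{align}
(1-z^2)^{k/2}q'(z)=\int_0^z(1-t^2)^{k/2-1}\big(\Lambda\beta_0(t/s)-c_s\beta_1(t)\big)\,dt,
\end{align}
where $c_s>0$ is chosen so that the integral vanishes for $z\ge3/4$. Then $q'\ge0$ on $[0,1]$ and $\Delta_\sigma q=\Lambda\beta_0(z/s)-c_s\beta_1$. Since $c_s\to0$ as $s\to0$, any small $s$ works.
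\end{proof}

We fix the remaining data in the following order.
\begin{itemize}
\item Let $\beta\in C_c^\infty(-L,L)$ be even, with $0\le\beta\le1$ and $\beta=1$ on $[-L_1,L_1]$.
\item Let $\eta=(n-1-K)/2$, and choose $\Lambda>0$ with $\Lambda-(n-1)f''/f\ge n-1$. Take $q$ and $s$ from Lemma \ref{Lapse}. Note that $q\le0$.
\item Choose $\delta>0$ so small that $2\delta\varphi\le sf$ on the support of $\beta$ and
\begin{align}\label{DeltaChoice}
\int_{-L}^L\omega^2\cos^2(\omega x)\varphi^p\,dx<\lambda\int_{\{f\ge2\delta\varphi\}}\sin^2(\omega x)\varphi^p\,dx.
\end{align}
\end{itemize}
Two parameters are left: a large constant $C$, and then a small $\epsilon>0$ with $C\epsilon^2\le1/2$ and $\epsilon\sup|f'|<1/2$. Put
\begin{align}
F&=\epsilon f,&N&=1-\beta F^2q,&w&=1-C\epsilon^2(1-z),\\
y&=Fz,&v&=\epsilon\delta\varphi w,&R&=\Psi(y,v).
\end{align}
Then $N\ge1$ and $\max\{z,1/2\}\le w\le1$. On $B=(-L,L)\times\{z>0\}$ and on $B\times S^p$ we define
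\begin{align}
g_B=N^2dx^2+F^2\sigma,\qquad G=g_B+R^2g_{S^p}.
\end{align}
Wherever $fz<\delta\varphi/4$ we have $y<v/2$, so that $R=y$ and
\begin{align}\label{RoundPart}
G=N^2dx^2+F^2g_{S^{n-1}}.
\end{align}
This includes a neighborhood of $\{z=0\}$. Since $q$ is even, $G$ extends to a smooth metric on $(-L,L)\times S^{n-1}$.

\subsection{Curvature Estimates}

\begin{lem}\label{CurvatureLemma}
If $C$ is large and then $\epsilon$ is small, $G$ has $\Ric\ge K$.
\end{lem}

\begin{proof}
By Lemma \ref{SmoothMin} and continuity at $\{z=0\}$, it is enough to show that $y$ is admissible on $\{y\le2v\}$ and that $v$ is admissible on $\{v\le2y\}$. Constants $C_i$ below are independent of $C$ and $\epsilon$. The constants in $O(\cdot)$ may depend on $C$ but not on $\epsilon$.

The function $N-1$ and its derivatives are $O(\epsilon^2)$ and vanish off the support of $\beta$, and $\nabla_\sigma N=-\beta F^2\nabla_\sigma q$. So \eqref{BaseRicci} gives, uniformly on $B$,
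\begin{align}\label{RicciExpansion}
\Ric_{00}=-k\frac{f''}{f}+\beta\Delta_\sigma q+O(\epsilon^2),\qquad\Ric_{0i}=O(\epsilon),\qquad(\Ric_{ij})\ge-C_0.
\end{align}

\emph{The function $y$.} Since $\langle\nabla_\sigma q,\nabla_\sigma z\rangle\ge0$ and $\partial_iy_x=(F'/F)\partial_iy$, the formulas \eqref{BaseHessian} give, uniformly on $B$,
\begin{align}
\frac{(\nabla^2y)_{00}}{y}&\le\frac{f''}{f}+O(\epsilon^2),\qquad\frac{(\nabla^2y)_{0i}}{y}=-\frac{F'\partial_iN}{N^2F^2}=O(\epsilon),\\
\frac{(\nabla^2y)_{ij}}{y}&=-\frac{1-F'^2/N^2}{F^2}\,\delta_{ij}.
\end{align}
At a point with $y\le2v$ and $\beta>0$ we have $fz\le2\delta\varphi\le sf$, and so $\Delta_\sigma q=\Lambda$. Hence on $\{y\le2v\}$ the $00$ entry of $\Ric_B-p\nabla^2y/y$ is at least
\begin{align}
-(n-1)\frac{f''}{f}+\beta\Lambda+O(\epsilon^2)\ge n-1+O(\epsilon^2).
\end{align}
For $|x|\le L_1$ this inequality is the choice of $\Lambda$, and for $|x|\ge L_1$ it holds because $-f''/f=\Omega^2>1$. The mixed entries are $O(\epsilon)$. The $ij$ block and the function $-\Delta y/y$ are both at least $\frac{1}{2F^2}-C_1$, which tends to infinity uniformly as $\epsilon\to0$. Finally, $|\nabla y|^2=1-z^2+z^2F'^2/N^2\le1$. Since $K<n-1$, $y$ is admissible on $\{y\le2v\}$ for small $\epsilon$.

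\emph{The function $v$.} The set $\{v\le2y\}$ lies in $D=\{fz\ge\delta\varphi/4\}$, which is a compact subset of $B$ independent of $C$ and $\epsilon$. On $D$ the formulas \eqref{BaseHessian} give
\begin{align}
\frac{(\nabla^2v)_{00}}{v}&=\frac{\varphi''}{\varphi}+O(\epsilon^2),\qquad\frac{(\nabla^2v)_{0i}}{v}=O(\epsilon),\\
\frac{(\nabla^2v)_{ij}}{v}&=\Big(-\frac{Cz}{f^2}+\frac{f'\varphi'}{f\varphi}+O(\epsilon^2)\Big)\delta_{ij}.
\end{align}
By \eqref{ProfileIneq} and \eqref{RicciExpansion}, the $00$ entry of $\Ric_B-p\nabla^2v/v$ is at least $n-1-\eta+O(\epsilon^2)=K+\eta+O(\epsilon^2)$. The mixed entries are $O(\epsilon)$. The $ij$ block and the function $-\Delta v/v$ are both at least $Cz/f^2-C_2+O(\epsilon^2)$. We choose $C$ so that $Cz/f^2-C_2\ge n$ on $D$. Since $|\nabla v|=O(\epsilon)$, $v$ is admissible on $D$ for small $\epsilon$.
\end{proof}

\subsection{Proof of Proposition \ref{Construction}}

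\begin{proof}
We first close up the two ends. Choose $L_2\in(L_1,L)$ such that $\beta=0$ and $f<\delta\varphi/4$ for $|x|\ge L_2$. In this region \eqref{RoundPart} becomes $G=dx^2+F^2g_{S^{n-1}}$, with $F=\epsilon A\sin\Omega(L-|x|)$ and $\epsilon A\Omega<1/2$. For $L_3\in(L_2,L)$ we discard $\{|x|\ge L_3\}$, and on $L_2\le|x|<L_3$ we replace $F$ by
\begin{align}
\widetilde F=\Psi\big(F,\,\Omega^{-1}\sin\Omega(L_3-|x|)\big).
\end{align}
If $L_3$ is close to $L$, then $\widetilde F=F$ near $|x|=L_2$. Near $|x|=L_3$ the new metric is a punctured cap of a round sphere. Adding two points gives a smooth $O(k)\times O(m)$-invariant metric on $S^n$, which we still call $G$.

As a function of $r=L_3-|x|$, $\widetilde F$ is nondecreasing, and $\widetilde F''\le-\Omega^2\widetilde F$ by \eqref{MinHessian}. So $\widetilde F'^2+\Omega^2\widetilde F^2$ is nonincreasing in $r$, and hence is at most $1$. The sectional curvatures $-\widetilde F''/\widetilde F$ and $(1-\widetilde F'^2)/\widetilde F^2$ are therefore at least $\Omega^2>1$. Together with Lemma \ref{CurvatureLemma} this shows that $\Ric\ge K$ on $S^n$.

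The fixed point set $\Sigma$ of $O(k)$ consists of $\{z=1\}$ and the two poles. Since $N=w=1$ at $z=1$, its metric is $dx^2+\rho^2g_{S^p}$, where $\rho=\epsilon\Psi(f,\delta\varphi)$ for $|x|\le L_2$ and $\rho=\widetilde F$ otherwise. For $|x|\le L_2$ we have $N\ge1$ and $F\ge\rho$, and $w\ge z$ gives $R\ge\Psi(Fz,\epsilon\delta\varphi z)=\rho z$. Thus
\begin{align}\label{Domination}
G\ge dx^2+\rho^2g_{S^{n-1}}
\end{align}
there, and equality holds for $|x|\ge L_2$.

Let $(x_0,\theta_0)$ and $(x_1,\theta_1)$ be points of $\Sigma$, with $\theta_0,\theta_1\in S^p\subset S^{n-1}$. Let $\Gamma:[0,\pi]\to S^p$ be a unit speed half great circle which starts at $\theta_0$ and passes through $\theta_1$. By \eqref{Domination}, the map
\begin{align}
(S^n,G)\to\Sigma,\qquad(x,\Theta)\mapsto\big(x,\Gamma(d_{S^{n-1}}(\theta_0,\Theta))\big)
\end{align}
does not increase lengths. It fixes both points, so $\Sigma$ is distance preserving.

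Finally, $\sin(\omega x)$ is a Lipschitz function on $\Sigma$, and it has mean zero because $\rho$ is even. We have $\rho\le\epsilon\delta\varphi$ everywhere, with equality on $\{f\ge2\delta\varphi\}$. By \eqref{DeltaChoice} the Rayleigh quotient of this function is less than $\lambda$.
\end{proof}

\section{Proof of Main Theorems}\label{sect-Proofs}

It remains to check the hypothesis of Proposition \ref{Gap} in each setting and to rescale the metrics of Proposition \ref{Construction}.

\begin{proof}[Proof of Theorem \ref{MainSub}]
For (1) we may assume that $k(m-1)<4m$. Every minimizing geodesic $\gamma$ of $\Sigma$ minimizes in $M$, so $\Sigma$ is totally geodesic. Let $\nu_1,\dots,\nu_k$ be a parallel orthonormal frame of its normal bundle along $\gamma$. Summing the second variation inequalities for the fields $\chi\nu_j$ and using the Gauss equation, we find
\begin{align}
k\int_I\chi'^2\,dt\ge\int_I\sum_{j=1}^k\sec(\gamma',\nu_j)\chi^2\,dt\ge\int_I\big(n-1-\Ric_\Sigma(\gamma',\gamma')\big)\chi^2\,dt.
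\end{align}
So Proposition \ref{Gap} applies with $K=n-1=m+k-1$, which gives (1).

For (2), choose $\lambda'\in(\lambda_{m,k},\lambda)$ and $0<K'<K<n-1$ with $\lambda'(n-1)/K'<\lambda$. Apply Proposition \ref{Construction} with $K$ and $\lambda'$, and multiply the metric by $K'/(n-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainBdry}]
Let $\Sigma=\partial M$. For a unit vector $T$ tangent to $\Sigma$, the Gauss equation and $\Pi\ge0$ give
\begin{align}
\Ric_\Sigma(T,T)&=\Ric(T,T)-\sec(T,\nu)+H\,\Pi(T,T)-|\Pi(T,\cdot)|^2\\
&\ge n-1-\sec(T,\nu).
\end{align}
Combined with \eqref{Stability}, this is \eqref{GapHyp} with $m=n-1$, $k=1$ and $K=n-1-\kappa(M)$. If $K\le0$ then \eqref{BdryBound} is trivial, and otherwise it follows from Proposition \ref{Gap}.

Now assume that $\Sigma$ is distance preserving. Let $\gamma$ be a minimizing geodesic of $\Sigma$ and let $\chi\ge0$ be smooth with compact support. For small $s\ge0$ the curves $\exp_{\gamma}(-s\chi\nu)$ lie in $M$, so they are no shorter than $\gamma$. The first variation of length is $-\int\chi\,\Pi(\gamma',\gamma')\le0$, so it vanishes. As $\gamma$ and $\chi$ are arbitrary, $\Pi=0$. The second variation then gives \eqref{Stability} with $\kappa=0$ for $\chi\ge0$. A general $\chi$ is handled by approximating $|\chi|$ in $H^1_0(I)$. This proves (1).

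For (2), take the metric of Theorem \ref{MainSub}(2) with $k=1$, noting that $\lambda_{n-1,1}=(3n-2)/4$. The hypersurface $\Sigma$ is fixed by a reflection and bounds the ball $M=\{\xi\ge0\}$. It is totally geodesic, and it is distance preserving in $M$ because it is so in $S^n$. To obtain $\Pi>0$, choose a smooth function $\phi$ on $M$ with $\phi=0$ and $\partial_\nu\phi=1$ on $\Sigma$, and multiply the metric by $e^{2t\phi}$. The boundary metric does not change, its principal curvatures become $t$, and $\Ric>n-1$ persists for small $t>0$. Equation \eqref{SharpInf} follows from (1) and (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{AreaCor}]
The boundary is a sphere \cite[Section 3]{W}, so Hersch's inequality \cite{H} gives $\lambda_1(\partial M)|\partial M|\le8\pi$. By Theorem \ref{MainBdry}, $\lambda_1(\partial M)\ge7/4$.
\end{proof}

\section{Examples and Further Questions}\label{sect-Examples}

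\begin{ex}
For surfaces in three-manifolds the profiles are
\begin{align}
\varphi=\cos^{2/5}\big(\sqrt5\,x/2\big),\qquad f_0=\cos^{6/5}\big(\sqrt5\,x/2\big).
\end{align}
The boundary is a thin sphere of revolution with radius proportional to $\varphi$ away from its ends, and its first eigenvalue approaches $7/4$. At $x=0$ its Gauss curvature is $1/2$. The remaining $3/2$ of the Ricci curvature in the direction $\partial_x$ comes from the plane spanned by $\partial_x$ and $\nu$.
\end{ex}

\begin{ex}
Proposition \ref{Gap} also applies without an ambient manifold. Suppose that a closed, connected $\Sigma^m$ carries a positive function $f$ with
\begin{align}
\Ric_\Sigma-k\frac{\nabla^2f}{f}\ge K>0
\end{align}
for some real $0<k<4m/(m-1)$. This is the Bakry--\'Emery condition of dimension $m+k$ for the measure $f^k\,d\mathrm{vol}$. Along any geodesic we have
\begin{align}
\int_I\Big(\chi'^2+\frac{f''}{f}\chi^2\Big)dt=\int_If^2\,|(\chi/f)'|^2\,dt\ge0,
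\end{align}
so \eqref{GapHyp} holds. Hence the unweighted Laplacian of $\Sigma$ has spectral gap at least $K\lambda_{m,k}/(m+k-1)$, however much $f$ oscillates.
\end{ex}

\begin{rmrk}
We do not know whether $\lambda_1(\partial M)\ge(3n-2)/4$ holds on all of $\mathcal{C}_n$ when $n\ge3$. It does for $n=2$, by Toponogov's theorem. Our lower bound uses the curvature of $M$ only along $\partial M$, and \eqref{Stability} is what limits the share of Ricci curvature carried by the normal direction. To remove the term $\kappa(M)$ from \eqref{BdryBound}, one would have to use the interior of $M$ as well, as Reilly's formula does.
\end{rmrk}

\end{document}
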